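\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[scale=0.71]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\\*}

\begin{document}

\title{Symmetries of order-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the convex hull of a uniformly random simple order-type of $n$ unlabeled points in $\R^d$ has $2d+o(1)$ vertices on average, and that its expected face numbers tend to those of the cross-polytope. Goaoc and Welzl proved this for $d=2$ and left the higher dimensions open. We also show that $n$ points in general position have a bounded number of combinatorial symmetries if $d$ is odd, and at most $dn$ if $d$ is even and $n$ is large, which is best possible. Both results are derived from a theorem on the symmetries of vector configurations.
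\end{abstract}

\maketitle

\section{Introduction}

Goaoc and Welzl \cite{GW} determined the size of the convex hull of a combinatorially typical planar point set: {\em If an order-type is chosen uniformly among all simple order-types of $n$ points in the plane, then the expected number of its extreme points is $4+O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.}

They also treat labeled order-types, for which they obtain the average $2d+o(1)$ in every dimension $d$. The difficulty in passing from labeled to unlabeled order-types is caused by symmetries. In \cite{GW} it is overcome by classifying the symmetry groups in the plane, using the hairy ball theorem and Klein's method for the finite rotation groups. As the authors point out, this proof does not extend to higher dimensions, and the unlabeled problem is left open for $d\geq 3$.

In this note we solve the problem in all dimensions. The starting point is an idea of Holmsen, Kincses and Rold\'an-Pensado \cite{HKR}. They turn an order-type reversing bijection into a homeomorphism of the sphere of sign vectors, read off its degree from a single simplex, and conclude that there is a fixed point. We apply their construction to a whole group of symmetries. Degrees then show that the group is small and that each of its non-trivial elements fixes few cells, so no classification is needed.

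\medskip

The \emph{orientation} of a tuple $(a_0,\dots,a_d)$ of points in $\R^d$ is the sign of
\[
 \det \begin{bmatrix}
 a_0 & a_1 & \cdots & a_d \\
 1 & 1 & \cdots & 1
 \end{bmatrix}.
\]
Two finite sets have the same \emph{order-type} if some bijection between them preserves all orientations. The order-type is \emph{simple} if the points are in general position, that is, if no $d+1$ of them lie on a hyperplane. All our order-types come from actual point sets in $\R^d$. The order-type determines the face lattice of the convex hull, and we write $f_k$ for the number of its $k$-dimensional faces. A \emph{symmetry} of a point set is a permutation of it which either preserves all orientations or reverses all of them. Throughout, $d\geq2$ is fixed, and implied constants depend only on $d$.

Our main result is the following.

\begin{theorem}\label{random}
 Choose an order-type uniformly among all simple order-types of $n$ points in $\R^d$. If $d\geq 3$, then for $0\leq k\leq d-1$ the expected value of $f_k$ is
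 \[
 2^{k+1}\binom{d}{k+1}+O(n^{-2}),
 \]
 and the probability that the order-type has a non-trivial symmetry is $O(n^{2-\lceil 3d/2\rceil})$. If $d=2$, then the expected value of $f_0$ is $4+O(n^{-1})$.
\end{theorem}

In particular there are $2d+o(1)$ extreme points on average. For $d=2$ the theorem improves the error term of \cite{GW}.

Symmetry groups of planar order-types were classified by Miyata \cite{Miy} and in \cite{GW}, and \cite{Miy} contains partial results in $\R^3$. These groups need not come from geometry: there are planar order-types with a symmetry which is not affine in any realization \cite{RG}. Our second result determines how large the groups can be in any dimension.

\begin{theorem}\label{largest}
 There is a constant $c_d$ with the following property. Let $A$ be a set of $n>d$ points in general position in $\R^d$ whose symmetry group $G$ has more than $c_d$ elements. Then $d$ is even, $G$ has a cyclic normal subgroup of index at most $c_d$, and $|G|\leq dn$. For every even $d$, equality holds for infinitely many $n$.
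\end{theorem}

Both theorems rest on Theorem \ref{vectors} below, which deals with the larger group of projective symmetries.

\section{Vector configurations}

Let $V=\{v_1,\dots,v_n\}$ be a set of pairwise linearly independent vectors which spans $\R^{d+1}$, and put $\pm V=\{\pm v_1,\dots,\pm v_n\}$. We say that $V$ is in \emph{general position} if any $d+1$ of its vectors are linearly independent. A \emph{symmetry} of $V$ is a permutation $\gamma$ of $\pm V$ which commutes with negation and for which there is a sign $\epsilon(\gamma)=\pm1$ such that
\[
 \sgn\det[\gamma u_0,\dots,\gamma u_d]=\epsilon(\gamma)\,\sgn\det[u_0,\dots,u_d]
\]
for all $u_0,\dots,u_d\in\pm V$. It is \emph{orientation preserving} if $\epsilon(\gamma)=1$. The symmetries form a group $\Gamma(V)$, which contains $1$ and $-1$.

We write $\gamma v_i=s_iv_{\pi(i)}$, where $s_i=\pm1$ and $\pi$ is a permutation of $[n]=\{1,\dots,n\}$, and we let $\gamma$ act on $\R^n$ by $(\gamma y)_{\pi(i)}=s_iy_i$. A point set $\{a_1,\dots,a_n\}$ which affinely spans $\R^d$ gives the configuration $v_i=(a_i,1)$, and the symmetries of the point set are those $\gamma$ for which all $s_i=1$.

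The hyperplanes $v_i^\perp$ cut the unit sphere $\Ss^d$ into open cells. We identify the cell containing $x$ with its \emph{sign vector}
\[
 (\sgn\langle x,v_1\rangle,\dots,\sgn\langle x,v_n\rangle)\in\{-1,0,1\}^n.
\]
We write $X\leq Y$ if $X$ lies in the closure of $Y$, which means that $X_i\in\{0,Y_i\}$ for all $i$. The signs of the determinants of $V$, even if given only up to a common factor $\pm1$, determine which sign vectors occur \cite[Section 3.5]{OM}. Hence $\Gamma(V)$ permutes the cells and preserves their order.

\begin{theorem}\label{vectors}
 There is a constant $D=D(d)$ such that the following holds for every $V$ as above.
 \begin{enumerate}
 \item[(a)] The group $\Gamma(V)$ is isomorphic to a subgroup of the orthogonal group $\mathrm O(D)$.
 \item[(b)] If $V$ is in general position, then $|\Gamma(V)|=O(n)$.
 \item[(c)] If $V$ is in general position, then a symmetry $\gamma\neq1$ fixes $O(n^{\lfloor d/2\rfloor})$ of the $d$-cells. If moreover $d=2$ and $\gamma$ is orientation preserving, then it fixes at most two of them.
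 \end{enumerate}
\end{theorem}

Part (a) will be used through Jordan's theorem \cite[Section 36]{CR}: \emph{every finite subgroup of $\mathrm O(D)$ has an abelian normal subgroup $N$ of index at most $J=J(D)$.} Since $N$ can be diagonalized over $\mathbb C$, it is generated by at most $D$ elements.

\begin{remark}
 Analogues of Jordan's theorem for finite groups acting on spheres are proved in \cite{MiR19,MiR24}, by methods which depend on the classification of finite simple groups. So we claim no novelty for the existence of $N$ as such. The proof below is direct and does not use these results. The planar statement in (c) is due to Goaoc and Welzl \cite{GW}.
\end{remark}

\begin{remark}
 We do not know whether one can take $D=d+1$, and we do not obtain a list of the groups that occur.
\end{remark}

\section{Proof of Theorem \ref{vectors}}

Write $\Gamma=\Gamma(V)$. We first let $\Gamma$ act on $\Ss^d$. A degree argument then shows that every non-trivial subgroup moves some sign vector far away. This is a combinatorial version of Newman's theorem on small transformation groups \cite{New}, and the argument follows the classical pattern (see \cite{Dre}). From it we extract a faithful representation of bounded dimension, in the spirit of Turing \cite{Tur}. The fixed cells are counted by a trace formula.

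\begin{proof}[Proof of Theorem \ref{vectors}]
\mbox{}

\step{The action on the sphere.}
Choose a point $x(X)$ in each cell $X$. For every chain $X_0<\dots<X_k$, the normalized convex combinations of $x(X_0),\dots,x(X_k)$ form a spherical simplex. These simplices make up the barycentric subdivision $K$ of the cell decomposition. Let $\gamma$ send the normalization of $\sum t_jx(X_j)$ to that of $\sum t_jx(\gamma X_j)$. This defines an action of $\Gamma$ on $\Ss^d$ by homeomorphisms, and $\gamma$ maps the cell $X$ onto the cell $\gamma X$.

The action on the $d$-simplices of $K$ is free. Indeed, if $\gamma$ maps a $d$-simplex to itself, then it fixes its vertices, because they lie in cells of different dimensions. Each $(d-1)$-simplex lies in exactly two $d$-simplices, so $\gamma$ also fixes the neighboring $d$-simplices, and by connectedness it fixes every cell. Then $\langle x,\gamma v_i\rangle$ and $\langle x,v_i\rangle$ have the same sign for all $x$, which forces $\gamma v_i=v_i$.

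\step{Every non-trivial subgroup moves some cell far.}
Let $w_i$ be the proportion of the bases contained in $V$ that include $v_i$, divided by $d+1$. These weights are positive and $\Gamma$-invariant, and their sum is $1$. The support of a sign vector meets every basis, so its weight is at least $1/(d+1)$. We equip $\R^n$ with the $\Gamma$-invariant inner product $(y,z)=\sum w_iy_iz_i$ and its norm. If two sign vectors $X$ and $Y$ differ on a set of weight $w$, then $w\leq\|X-Y\|^2\leq4w$.

We claim that for every subgroup $H\neq1$ of $\Gamma$ there are a cell $X$ and an element $h\in H$ with
\begin{equation}\label{far}
 \|hX-X\|\geq\frac1{d+1}.
\end{equation}
Suppose not. Choose a representative in each $H$-orbit of cells, and let $X^*$ be the representative of the orbit of $X$. Then $X$ and $X^*$ differ on a set of weight less than $1/(d+1)^2$. A chain $X_0<\dots<X_k$ has at most $d+1$ members, so there is an index $i$ in the support of $X_0$ at which every $X_j$ agrees with $X_j^*$. Thus all the points $x(X_j)$ and $x(X_j^*)$ lie strictly on the same side of $v_i^\perp$. Consequently, sending the normalization of $\sum t_jx(X_j)$ to that of $\sum t_jx(X_j^*)$ gives a well-defined map $f\colon\Ss^d\to\Ss^d$, and the normalized straight-line homotopy joins $f$ to the identity. Hence $\deg f=1$.

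On the other hand $f\circ h=f$ for all $h\in H$, and in particular every $h$ has degree $1$. Regard the $d$-simplices of $K$ as singular simplices, with vertices ordered by the dimensions of their cells. Let $z$ be the sum of one $d$-simplex from each $H$-orbit, signed according to its orientation. Since $H$ acts freely on the $d$-simplices, $\sum_{h\in H}hz$ is a fundamental cycle. Its image under $f$ is $|H|\cdot f_\#z$. So $f_\#z$ is a cycle, and $|H|$ divides $\deg f=1$. This contradiction proves \eqref{far}.

\step{An invariant subspace of bounded dimension.}
Put $\eta=1/(7(d+1))$. The set of indices at which two sign vectors differ is cut out of $V$ by a Boolean combination of four halfspaces, so the family of these sets has VC-dimension bounded in terms of $d$. By the $\varepsilon$-net theorem of Haussler and Welzl (see \cite[Sections 10.2 and 10.3]{Mat}), there is a set $R\subset[n]$, of size bounded in terms of $d$, which meets every such set of weight at least $\eta^2/4$. Sort the cells according to their restriction to $R$. This gives $m\leq3^{|R|}$ classes, each of diameter at most $\eta$. Pick cells $Y_1,\dots,Y_m$, one from each class.

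Define a positive semidefinite operator $Q$ on $\R^n$ by
\[
 (Qu,u)=\frac1{m|\Gamma|}\sum_{j=1}^m\sum_{\gamma\in\Gamma}(\gamma Y_j,u)^2.
\]
It commutes with $\Gamma$ and has trace at most $1$. Therefore the span $W$ of the eigenvectors with eigenvalue at least $\eta^2/m^2$ is $\Gamma$-invariant, and $\dim W\leq m^2/\eta^2$.

Fix $j$, and let $u$ be the component of $Y_j$ orthogonal to $W$. There are at least $|\Gamma|/m$ elements $\gamma$ for which the cells $\gamma Y_j$ all lie in the same class. Multiplying by the inverse of one of them, we find at least $|\Gamma|/m$ elements $\gamma$ with $\|\gamma Y_j-Y_j\|\leq\eta$. Each of these satisfies $(\gamma Y_j,u)\geq\|u\|(\|u\|-\eta)$. If $\|u\|>\eta$, it follows that
\[
 \frac{\eta^2}{m^2}\|u\|^2\geq(Qu,u)\geq\frac1{m^2}\|u\|^2(\|u\|-\eta)^2.
\]
So $\|u\|\leq2\eta$ in any case, and every sign vector is within distance $3\eta$ of $W$. An element acting trivially on $W$ therefore moves each sign vector by at most $6\eta<1/(d+1)$. By \eqref{far}, the action of $\Gamma$ on $W$ is faithful. This proves (a).

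\step{The degree of a symmetry.}
From now on $V$ is in general position. Let $u_0,\dots,u_d\in\pm V$ be linearly independent, and let $X_0$ be the $0$-cell which vanishes on $u_1,\dots,u_d$ and is positive on $u_0$. It vanishes on no other vector of $V$. Making it positive on $u_1,\dots,u_k$ gives a cell $X_k$, and the chain $X_0<\dots<X_d$ is a $d$-simplex $\Delta(u_0,\dots,u_d)$ of $K$. Clearly
\[
 \gamma\,\Delta(u_0,\dots,u_d)=\Delta(\gamma u_0,\dots,\gamma u_d).
\]
The matrix $[u_0,\dots,u_d]^T[x(X_0),\dots,x(X_d)]$ is triangular with positive diagonal, so the orientation of this simplex is $\sgn\det[u_0,\dots,u_d]$. As in \cite{HKR}, we conclude that $\deg\gamma=\epsilon(\gamma)$.

We also see that a symmetry which fixes $d+1$ independent vectors of $\pm V$ fixes a $d$-simplex, and hence is the identity. Applying this to $\gamma$ and to $-\gamma$ gives
\begin{equation}\label{fixity}
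 \text{if $\gamma\neq\pm1$, then $\pi$ has at most $2d$ fixed points.}
\end{equation}

\step{The order of the group.}
Let $N\subset\Gamma$ be the abelian subgroup given by Jordan's theorem. Suppose that some $N$-orbit in $\pm V$ has more than $2d$ elements, so that it contains $d+1$ independent vectors. An element of $N$ which fixes one vector of this orbit fixes all of them, and is the identity. Hence $|N|\leq2n$. If there is no such orbit, then $|N|\leq(2d)^{d+1}$, because a symmetry is determined by the images of $v_1,\dots,v_{d+1}$. This proves (b).

\step{Counting the fixed cells.}
Fix $\gamma\in\Gamma$, and let $\cI$ be the family of sets $I\subset[n]$ with $\pi(I)=I$ and $|I|\leq d$. For $I\in\cI$, the cells which vanish on $I$ form a $\gamma$-invariant great sphere of dimension $d-|I|$. Let $\delta_I=\pm1$ be the degree of $\gamma$ on this sphere, where the degree on a $0$-sphere is $-1$ exactly if its two points are exchanged. Let $t_I$ be the number of fixed cells whose zero set is exactly $I$. Such a cell is open in the sphere belonging to $I$, so $\gamma$ multiplies its orientation by $\delta_I$. The zero set of every fixed cell belongs to $\cI$. Thus the Hopf trace formula \cite[Section 2.C]{Hat} on the sphere belonging to $I$ reads
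\begin{equation}\label{hopf}
 1+(-1)^{d-|I|}\delta_I=\sum_{I'\in\cI,\ I'\supseteq I}(-1)^{d-|I'|}\,\delta_{I'}\,t_{I'}.
\end{equation}
Each $I\in\cI$ is a union of cycles of $\pi$, say $c(I)$ of them. Multiply \eqref{hopf} by $(-1)^{c(I)}$ and sum over $\cI$. All terms with $I'\neq\emptyset$ cancel, and we get
\begin{equation}\label{count}
 (-1)^d\,\delta_\emptyset\,t_\emptyset=\sum_{I\in\cI}(-1)^{c(I)}\left(1+(-1)^{d-|I|}\delta_I\right).
\end{equation}
So the number $t_\emptyset$ of fixed $d$-cells is at most $2|\cI|$. A member of $\cI$ consists of some fixed points of $\pi$ and at most $\lfloor d/2\rfloor$ longer cycles. By \eqref{fixity} we have $|\cI|=O(n^{\lfloor d/2\rfloor})$ when $\gamma\neq\pm1$, and $\gamma=-1$ fixes no cell at all.

Finally, let $d=2$ and let $\gamma\neq1$ be orientation preserving, so that $\delta_\emptyset=1$. If $\gamma$ fixed a $1$-cell together with its orientation, it would fix both endpoints and both adjacent $2$-cells, and hence a triangle of $K$. This is impossible. So every fixed cell contributes $+1$ to the right side of \eqref{hopf} for $I=\emptyset$, while the left side is $2$. This completes the proof of (c).
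\end{proof}

For $\gamma=1$, formula \eqref{count} gives the classical count of the $d$-cells of a configuration in general position,
\begin{equation}\label{cells}
 r_d(n)=2\binom nd+2\binom n{d-2}+\dots=2\binom nd\left(1+O(n^{-2})\right).
\end{equation}
This formula also holds in dimensions $0$ and $1$.

\section{Proof of Theorem \ref{random}}

A \emph{labeled order-type} is the function $\chi$ which assigns to $(i_0,\dots,i_d)$ the orientation of $(a_{i_0},\dots,a_{i_d})$, for some sequence of points $a_1,\dots,a_n\in\R^d$. Let $\cL$ be the set of simple labeled order-types, where $n$ is large, and let $\E$ denote the average over $\cL$.

The cells of the configuration $v_i=(a_i,1)$ and its group $\Gamma=\Gamma(\chi)$ depend only on $\chi$. Let $G=G(\chi)$ be the symmetry group of the point set, and let $G^+$ be its orientation preserving subgroup. An order-type corresponds to $n!/|G^+|$ labeled ones. Hence the average of an invariant $\varphi$ over the unlabeled order-types is
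\begin{equation}\label{weights}
 \frac{\E\left[\,|G^+|\,\varphi\,\right]}{\E\,|G^+|},
\end{equation}
and our task is to show that $|G^+|$ is very close to $1$ on average.

\begin{proof}[Proof of Theorem \ref{random}]
\mbox{}

\step{Changing the hyperplane at infinity.}
This step is the averaging argument of \cite{GW}. For a $d$-cell $T$ of $\chi$ put
\[
 \chi^T(i_0,\dots,i_d)=T_{i_0}\cdots T_{i_d}\,\chi(i_0,\dots,i_d).
\]
The vectors $T_iv_i$ lie in an open halfspace, so after a rotation and positive rescalings they have last coordinate $1$. Thus $\chi^T\in\cL$. The cells of $\chi^T$ are the coordinatewise products of $T$ with the cells of $\chi$. Since $(1,\dots,1)$ is a cell of $\chi$, the vector $T$ is a cell of $\chi^T$, and $(\chi,T)\mapsto(\chi^T,T)$ is an involution on the set of pairs. Every $\chi$ has exactly $r_d(n)$ cells of dimension $d$. It follows that if $\chi$ is uniform in $\cL$ and $T$ is a uniform $d$-cell of $\chi$, then $\chi^T$ is uniform in $\cL$.

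The $k$-faces of the convex hull of $\chi^T$ correspond to the cells $X\leq T$ with exactly $l=k+1$ zeros. There are $\binom nl r_{d-l}(n-l)$ cells with $l$ zeros, and each lies in the closure of $2^l$ cells of dimension $d$. By \eqref{cells},
\begin{equation}\label{labeled}
 \E f_k=\frac{2^l\binom nl r_{d-l}(n-l)}{r_d(n)}=2^{k+1}\binom d{k+1}+O(n^{-2}).
\end{equation}
An element of $\Gamma(\chi)$ fixes $T$ if and only if it permutes the vectors $T_iv_i$. So $G(\chi^T)$ is the stabilizer of $T$. Writing $t(\gamma)$ for the number of $d$-cells fixed by $\gamma$, we get
\begin{equation}\label{stab}
 \E\left[\,|G|-1\,\right]=\frac1{r_d(n)}\,\E\Bigl[\,\sum_{\gamma\in\Gamma,\ \gamma\neq\pm1}t(\gamma)\Bigr].
\end{equation}
The same holds for $G^+$ if the sum is restricted to orientation preserving $\gamma$.

\step{Sliding a point.}
Let $\cL_2$ be the set of those $\chi$ which have a symmetry $\gamma\in\Gamma(\chi)$ with $\gamma^2\neq\pm1$. Let $\cL_1$ be the set of the remaining $\chi$ with $\Gamma(\chi)\neq\{\pm1\}$. We claim that
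\begin{equation}\label{rare}
 |\cL_j|=O(n^{j+1-jd})\,|\cL|\qquad\text{for } j=1,2.
\end{equation}

For each $\chi\in\cL_j$ fix a symmetry $\gamma$ with $\gamma^j\neq\pm1$, and a realization $a_1,\dots,a_n$ with algebraically independent coordinates. By \eqref{fixity}, at least $n-2d$ indices $e$ satisfy $\pi^j(e)\neq e$. For such an index put $e^-=\pi^{-1}(e)$ and $e^+=\pi(e)$. If $j=1$, then $\pi$ is an involution and $e^-=e^+$. If $j=2$, then $e^-,e,e^+$ are distinct. In both cases the affine hull $F$ of $a_{e^-},a_e,a_{e^+}$ has dimension $j$.

The hyperplanes spanned by the points other than $a_e$ do not contain $a_e$, so they cut $F$ into $j$-dimensional regions. Replace $a_e$ by a point $q$ in one of these regions. The result is a labeled order-type $\chi'\in\cL$, and different regions give different $\chi'$.

We estimate the number of regions as in Goodman and Pollack \cite{GP}. Choose $j$ disjoint groups of $m=\lfloor(n-3)/2\rfloor$ points, not using $a_{e^-},a_e,a_{e^+}$. From the $i$-th group choose $d$ points, spanning a hyperplane $\Pi_i$. Let $L=F$ if $j=1$, and $L=F\cap\Pi_2$ if $j=2$. By algebraic independence, $L$ is a line which is generic with respect to the first group. It therefore meets $\Pi_1$ in a single point, and it misses $\Pi_1\cap\Pi_1'$ for every other choice $\Pi_1'$. For $j=2$ the same holds with the two groups exchanged. So different choices give different vertices of the arrangement in $F$, and there are at least $\binom md^j$ vertices. With respect to a generic linear function, each vertex is the lowest point of the closure of some region. Hence there are at least $\binom md^j$ regions.

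Conversely, suppose that $\chi'$ and $e$ are given. There are at most $n^j$ choices for $e^-$ and $e^+$. The symmetry $\gamma$ restricts to a bijection
\[
 \{\pm v_i: i\neq e,e^-\}\longrightarrow\{\pm v_i: i\neq e,e^+\}
\]
which commutes with negation and preserves or reverses all orientations. These orientations are known from $\chi'$. Any two such bijections differ by a symmetry of a configuration of $n-2$ vectors, so there are $O(n)$ of them by Theorem \ref{vectors}(b). Adding the signs $s_e$ and $s_{e^-}$, we have $O(n^{j+1})$ choices for $\gamma$ and $\epsilon(\gamma)$. We also choose the sign of the coefficient $\lambda\neq0$ of $a_e$ when $q$ is written as an affine combination of $a_{e^-},a_e,a_{e^+}$.

These data determine $\chi$. Indeed, let $I$ be a tuple of $d+1$ distinct indices.
\begin{itemize}
 \item If $e\notin I$, then $\chi(I)=\chi'(I)$.
 \item If $e^+\notin I$ or $e^-\notin I$, then $\pi^{-1}(I)$ or $\pi(I)$ avoids $e$. So $\chi(I)$ is obtained from the first case by applying the symmetry.
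 \item If $I$ contains $e^-$, $e$ and $e^+$, then $\chi(I)=\sgn(\lambda)\,\chi'(I)$.
\end{itemize}
Counting the triples $(\chi,e,\chi')$ in two ways gives
\[
 |\cL_j|\,(n-2d)\binom md^j\leq|\cL|\cdot n\cdot O(n^{j+1}),
\]
which proves \eqref{rare}.

\step{Removing the labels.}
If $\chi\in\cL_1$, then $\gamma^4=1$ for all $\gamma\in\Gamma$, so $|\Gamma|\leq4^DJ$ by Theorem \ref{vectors}(a) and Jordan's theorem. If $\chi\in\cL_2$, then $|\Gamma|=O(n)$ by Theorem \ref{vectors}(b). By \eqref{rare}, the average number of terms in the sum in \eqref{stab} is therefore
\[
 O(n^{2-d})+O(n\cdot n^{3-2d})=O(n^{2-d}).
\]
Theorem \ref{vectors}(c) and \eqref{cells} now give
\begin{equation}\label{small}
 \E\left[\,|G|-1\,\right]=O(n^{2-\lceil3d/2\rceil}),
 \qquad\text{and}\qquad
 \E\left[\,|G^+|-1\,\right]=O(n^{-2})\ \text{ if } d=2.
\end{equation}
In particular $\E\,|G^+|=1+O(n^{-2})$ for all $d\geq2$.

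The upper bound theorem \cite{McM} gives $f_k=O(n^{\lfloor d/2\rfloor})$ for every $\chi$. So $\E[\,|G^+|f_k\,]$ differs from $\E f_k$ by $O(n^{2-2\lceil d/2\rceil})=O(n^{-2})$ if $d\geq3$, and by $O(n^{-1})$ if $d=2$. Together with \eqref{weights} and \eqref{labeled}, this yields the stated averages.

Finally, let $\varphi$ be the indicator of the event $G\neq1$. Then $|G^+|\varphi\leq2(|G|-1)$, so the bound on the probability of a non-trivial symmetry follows from \eqref{weights} and \eqref{small}.
\end{proof}

\begin{remark}
 The number of simple order-types equals $\E\,|G^+|\cdot|\cL|/n!$, so it is $(1+O(n^{-2}))\,|\cL|/n!$ for every $d\geq2$. Moreover, the variance of $f_0$ is bounded for labeled order-types \cite{GW}. Since $f_0^2\leq n^2$, it follows from \eqref{weights} and \eqref{small} that it is also bounded for unlabeled ones.
\end{remark}

\section{Proof of Theorem \ref{largest}}

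Here we let the group act on a second sphere, the boundary of a convex hull. We use two classical results of P.~A.~Smith on simplicial actions on finite complexes \cite[Chapter III]{Bre}. The fixed set of a $p$-group acting on a sphere is either empty or has the mod $p$ homology of a sphere. The group $\Z/p\times\Z/p$ cannot act freely on a complex with the mod $p$ homology of a sphere.

\begin{proof}[Proof of Theorem \ref{largest}]
We may assume that $|G|$ is large in terms of $d$. By Theorem \ref{vectors}(a) and Jordan's theorem, $G$ has an abelian normal subgroup $N$ of index at most $J$, generated by at most $D$ elements. Recall that an element of $G$ which fixes $d+1$ points of $A$ is the identity. If all $N$-orbits had at most $d$ points, then we would have $|N|\leq d^{d+1}$. So there is a point $a\in A$ with $|Na|>d$.

An element of $N$ which fixes $a$ fixes all of $Na$, and is trivial. Since $N$ is normal, it acts freely on the whole orbit $B=Ga$. The group $G$ acts simplicially on the boundary $\Sigma$ of the convex hull of $B$, which is a simplicial $(d-1)$-sphere. The stabilizer in $N$ of a face of $\Sigma$ permutes its vertices freely. Hence the stabilizer in $N$ of any face, and of any point of $\Sigma$, has order at most $d$.

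\step{The dimension is even.}
Each $N$-orbit of faces has size $|N|/s$ for some $s\leq d$, so $|N|$ divides $d!$ times the Euler characteristic of $\Sigma$. For odd $d$ this gives $|N|\leq2\cdot d!$, which is impossible when $|G|$ is large.

\step{A cyclic normal subgroup.}
Let $P$ be the Sylow $p$-subgroup of $N$, and let $P_0\subset P$ be a stabilizer of largest order of a point of $\Sigma$. The fixed set of $P_0$ is non-empty, so it has the mod $p$ homology of a sphere. The abelian group $P/P_0$ acts freely on this set, and is therefore cyclic. As $|P_0|\leq d$, the $d!$-th powers in $P$ form a cyclic group. This holds for every $p$, so
\[
 C=\{g^{d!}:g\in N\}
\]
is cyclic. It is normal in $G$, and its index is at most $(d!)^DJ$.

\step{The stabilizer of a point.}
Let $H$ be the stabilizer of $a$ in $G$. Since $|G|=|B||H|\leq n|H|$, it suffices to prove that $|H|\leq d$. If $h\in H$ commutes with $c\in C$, then $h$ fixes the point $ca$. So an element $h\neq1$ of $H$ commutes with at most $d$ elements of $C$. Because $|C|$ is large, one of the following two cases occurs.

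In the first case, $C$ has a subgroup $Z$ of prime order $p>d$. Each $h\in H$ acts on $Z$ by conjugation as $z\mapsto z^{r}$, and $h\mapsto r$ is an injection of $H$ into $(\Z/p)^\times$. The group $Z$ has odd order and acts freely on $\Sigma$. In the fibration $\Sigma\to\Sigma/Z\to BZ$ the Euler class generates $H^d(Z;\Z)\cong\Z/p$, by the Gysin sequence and the vanishing of $H^d(\Sigma/Z;\Z)$. By naturality, the automorphism $z\mapsto z^r$ multiplies this class by the degree of $h$ on $\Sigma$. It also multiplies it by $r^{d/2}$, since $H^d(Z;\Z)$ is generated by a power of a class of degree two. Therefore $r^{d/2}\equiv\pm1\pmod p$. The congruence $r^d\equiv1\pmod p$ has at most $d$ solutions, so $|H|\leq d$.

In the second case, $C$ has a subgroup of order $p^k$, where $p\leq d$ is a prime and $p^{k-1}>d$. Conjugation embeds $H$ in $(\Z/p^k)^\times$. Let $U$ be the group of units congruent to $1$ modulo $p$, or modulo $4$ if $p=2$. It is a cyclic $p$-group of index $\max(p-1,2)$. Its elements of order $p$ are congruent to $1$ modulo $p^{k-1}$, so they fix $p^{k-1}>d$ elements of the subgroup. Thus $H$ meets $U$ trivially, and $|H|\leq\max(p-1,2)\leq d$.

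\step{Sharpness.}
Let $d$ be even and let $p\equiv1\pmod d$ be a prime. There are infinitely many such primes. Let $M\subset(\Z/p)^\times$ be the subgroup of order $d$, which contains $-1$, and let $r_1,\dots,r_{d/2}$ represent $M/\{\pm1\}$. With $\zeta=e^{2\pi\sqrt{-1}/p}$, consider the points
\[
 a_x=\left(\zeta^{r_1x},\dots,\zeta^{r_{d/2}x}\right)\in\mathbb C^{d/2}=\R^d,\qquad x\in\Z/p.
\]
An affine dependence among $d+1$ of them would make a square submatrix of $(\zeta^{rx})_{r,x\in\Z/p}$ singular, namely one whose rows are indexed by $M\cup\{0\}$. By a theorem of Chebotar\"ev (see \cite{SL}), no square submatrix of this matrix is singular. So the $n=p$ points are in general position.

Each permutation $x\mapsto rx+b$ with $r\in M$ and $b\in\Z/p$ is induced by an isometry which permutes, conjugates and rotates the complex coordinates. This gives $dn$ symmetries, and by the bound just proved there are no others when $p$ is large.
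\end{proof}

\begin{thebibliography}{99}

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.

\bibitem{Dre} A.~Dress, Newman's theorems on transformation groups, \emph{Topology} 8 (1969), 203--207.

\bibitem{GW} X.~Goaoc and E.~Welzl, Convex hulls of random order types, \emph{J. ACM} 70 (2023), no.~1; arXiv:2003.08456.

\bibitem{GP} J.~E.~Goodman and R.~Pollack, Upper bounds for configurations and polytopes in $\R^d$, \emph{Discrete Comput. Geom.} 1 (1986), 219--227.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

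\bibitem{HKR} A.~F.~Holmsen, J.~Kincses and E.~Rold\'an-Pensado, Cutting convex curves, \emph{European J. Combin.} 58 (2016), 34--37.

\bibitem{Mat} J.~Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{McM} P.~McMullen, The maximum numbers of faces of a convex polytope, \emph{Mathematika} 17 (1970), 179--184.

\bibitem{Miy} H.~Miyata, On symmetry groups of oriented matroids, arXiv:1301.6451.

\bibitem{MiR19} I.~Mundet i Riera, Finite group actions on homology spheres and manifolds with nonzero Euler characteristic, \emph{J. Topol.} 12 (2019), 744--758.

\bibitem{MiR24} I.~Mundet i Riera, Jordan property for homeomorphism groups and almost fixed point property, \emph{Publ. Mat.} 68 (2024), 545--557.

\bibitem{New} M.~H.~A.~Newman, A theorem on periodic transformations of spaces, \emph{Quart. J. Math.} 2 (1931), 1--8.

\bibitem{RG} J.~Richter-Gebert, Two interesting oriented matroids, \emph{Doc. Math.} 1 (1996), 137--148.

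\bibitem{SL} P.~Stevenhagen and H.~W.~Lenstra, Jr., Chebotar\"ev and his density theorem, \emph{Math. Intelligencer} 18 (1996), no.~2, 26--37.

\bibitem{Tur} A.~M.~Turing, Finite approximations to Lie groups, \emph{Ann. of Math.} 39 (1938), 105--111.

\end{thebibliography}

\end{document}
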